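\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pr}{\partial}
\newcommand{\tA}{\tilde{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\avg}[1]{\langle #1\rangle_r}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global regularity of wave maps]{A short proof of the global regularity
of wave maps in the critical Sobolev norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klainerman and Rodnianski that a wave
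map from $\R^{n+1}$, $n\ge5$, into a bounded parallelizable manifold keeps its
$H^s$ regularity, $s>\frac n2$, for all time if its data are small in
$\dot H^{n/2}$. The proof also covers $n=4$. The microlocal gauge of the
original argument and the Coulomb gauge of later ones are replaced by the
solution of a linear ordinary differential equation. The new connection obeys a
pointwise bound, and none of its derivatives has to be estimated: it is used
only once, for a linear first order system in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\NN$ be a complete Riemannian manifold of dimension $N$. A map $\phi$ from
the Minkowski space $\R^{n+1}$ to $\NN$ is a wave map if
$\overline\nabla{}^{\mu}\pr_\mu\phi=0$, where $\overline\nabla$ is the pull-back
of the Levi-Civita connection. The indices $\mu,\nu$ run over $0,\dots,n$, the
indices $i,j$ of spatial derivatives run over $1,\dots,n$, and repeated indices
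are summed.

\begin{definition}
We call $\NN$ \emph{bounded parallelizable} if it has a global orthonormal frame
$e_1,\dots,e_N$ whose structure functions $\langle[e_b,e_c],e_a\rangle$ are
admissible. Here a function on $\NN$ is \emph{admissible} if it is bounded
together with all its iterated derivatives along the frame.
\end{definition}

We fix such a frame. By Koszul's formula the coefficients
$\Gamma^a_{cb}=\langle\nabla_{e_c}e_b,e_a\rangle$ are admissible. Let
$\phi_\mu\in\R^N$ have the components $\phi^a_\mu=\langle\pr_\mu\phi,e_a\rangle$.
In the frame, $\overline\nabla$ becomes
\[
D_\mu=\pr_\mu+A_\mu,\qquad (A_\mu)^a_b=\Gamma^a_{cb}(\phi)\,\phi^c_\mu ,
\]
and the matrices $A_\mu$ are antisymmetric. The absence of torsion and the wave
map equation give the divergence-curl system of \cite{CZ},
\begin{equation}\label{divcurl}
D_\mu\phi_\nu=D_\nu\phi_\mu,\qquad D_0\phi_0=D_j\phi_j .
\end{equation}

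We write it as a single Dirac equation. On the exterior algebra $\Lambda$ of
$\R^n$, let $\sigma^j$ be the sum of the operator $dx^j\wedge$ and its
transpose. These matrices are symmetric and satisfy
$\sigma^i\sigma^j+\sigma^j\sigma^i=2\delta^{ij}$. Set
\[
\Phi=1\otimes\phi_0+dx^j\otimes\phi_j\in\Lambda\otimes\R^N,\qquad
\DD=D_0-\sigma^jD_j .
\]
The $\sigma^j$ act on the first factor and the $A_\mu$ on the second, so they
commute.

\begin{proposition}\label{equation}
A smooth wave map satisfies $\DD\Phi=0$. The entries of
$dA=(\pr_\mu A_\nu-\pr_\nu A_\mu)$ and of the matrices $[\DD,D_i]$ are quadratic
forms in $\Phi$ whose coefficients are admissible functions of $\phi$.
\end{proposition}

\begin{proof}
The components of $\DD\Phi$ in degrees $0,1,2$ are $D_0\phi_0-D_j\phi_j$,
$D_0\phi_j-D_j\phi_0$ and $D_j\phi_i-D_i\phi_j$, and there are no others. They
vanish by \eqref{divcurl}. The first equation of \eqref{divcurl} also gives
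\[
(\pr_\mu A_\nu-\pr_\nu A_\mu)^a_b
=e_d(\Gamma^a_{cb})\,(\phi^d_\mu\phi^c_\nu-\phi^d_\nu\phi^c_\mu)
+\Gamma^a_{cb}\,(A_\nu\phi_\mu-A_\mu\phi_\nu)^c .
\]
Finally, $[D_\mu,D_\nu]=\pr_\mu A_\nu-\pr_\nu A_\mu+[A_\mu,A_\nu]$.
\end{proof}

We prescribe initial data $\phi(0)=\varphi$, $\pr_t\phi(0)=\psi$, where
$\varphi$ is continuous and weakly differentiable and $\psi$ is tangent to $\NN$
along $\varphi$. As in \cite{KR}, the data are said to be in $H^s$ if
$\Phi(0)\in H^{s-1}(\R^n)$.

\begin{main}
Let $n\ge4$ and let $\NN$ be complete and bounded parallelizable. There is an
$\varepsilon>0$, depending only on $n$ and on $\NN$ with its frame, with the
following property. If the data are in $H^s$ for some $s>\frac n2$ and
\[
\|\Phi(0)\|_{\dot H^{\frac n2-1}}\le\varepsilon,
\]
then there is a global wave map with these data and with
$\Phi\in C(\R;H^{s-1})$. On every slab $[0,T]\times\R^n$ it is the unique
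continuous solution with
\begin{equation}\label{class}
\Phi\in L^\infty_tH^{s-1}_x\cap L^2_tL^{2n}_x .
\end{equation}
It is smooth if the data are smooth. For $s\le\frac n2+2$ one has
$\|\Phi(t)\|_{H^{s-1}}\lesssim\|\Phi(0)\|_{H^{s-1}}$ uniformly in $t$.
\end{main}

\begin{remark}
For $n\ge5$ this is the Main Theorem of \cite{KR}. Completeness is implicit
there; it is necessary, since an arbitrarily small free wave can leave an open
Euclidean ball. The second condition in \eqref{class} follows from the first if
$s\ge\frac{n+1}2$. For smaller $s$ it holds for the local solutions of
\cite{KSe} to which \cite{KR} refers, because these obey the Strichartz
estimates.
\end{remark}

We do not use the sharp local theory of \cite{KSe}. The following classical
result of the energy method is enough; see \cite{SS2} and
\cite[Chapter~5]{Tay}.\footnote{As long as $\Phi$ is bounded, $\phi$ stays in a
compact subset of $\NN$ on bounded time intervals (see Section~\ref{sec:end}).
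So this is the usual statement for the semilinear equation \eqref{extrinsic}.}

\begin{theorem}\label{local}
Let $s>\frac n2+1$. Data in $H^s$ determine a unique maximal wave map with
$\Phi\in C([0,T_*);H^{s-1})$. If $T_*<\infty$, then $\Phi$ is unbounded on
$[0,T_*)\times\R^n$.
\end{theorem}

The first result of the type of the Main Theorem is due to Tao \cite{T1}, for
spheres. His proof and that of \cite{KR} remove the low-high frequency
interactions by an approximately orthogonal microlocal gauge. Shatah and Struwe
\cite{SS1} and Nahmod, Stefanov and Uhlenbeck \cite{NSU} used instead the Coulomb
gauge of \cite{U} and reached $n=4$; see \cite{RS} for a recent extension to
systems with antisymmetric potentials, and \cite{T2,Ta} for low dimensions. The
simplest proof known to us is that of \cite{SS1}, which also treats other
targets and data that are only in the critical space. It solves a nonlinear
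elliptic system for the gauge, estimates the new connection and its
derivatives, compares critical Sobolev norms in the two frames, and applies a
Lorentz space version of the endpoint Strichartz estimate.

The present proof needs none of these steps, and it uses no paraproducts and no
fractional Leibniz rule. It rests on two observations.
\begin{itemize}
\item[(a)] Covariant derivatives of $\Phi$ solve the equation $\DD\Psi=G$ with a
cubic right-hand side. So all differentiation can be done in the given frame,
and a gauge is needed only for a linear estimate in $L^2$. Because $\DD$ has
order one, that estimate involves no derivative of the connection.
\item[(b)] A linear ordinary differential equation then produces a good enough
gauge. Its connection is bounded pointwise by the Riesz potential of
$|dA|+|A|^2$. No smallness is required for this.
\end{itemize}

Several ingredients are borrowed. That $dA$ is quadratic in the given frame is
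the key observation of \cite{KR}. The aim of placing the connection in
$L^1_tL^\infty_x$, the role of the norm $L^2_tL^{2n}_x$ and the uniqueness
argument come from \cite{SS1}. Square summed Strichartz norms are used in
\cite{NSU}, and Strichartz estimates for a covariant operator in \cite{RT}.
Parallel transport in a scale variable is the idea behind the caloric gauge
\cite{T3} and behind the continuous version of Tao's gauge in \cite{ST}. Tao and
Tian \cite{TT} average radial gauges and discuss the pointwise bound of a
connection by the Riesz potential of its curvature, which they note is easy for
abelian groups. The bound in (b) is weaker, which is why it is easy for all
orthogonal groups. We have not found Proposition~\ref{gauge}, or its combination
with (a), in the literature.

\section{Notation, Strichartz estimates and main proposition}

Throughout, $n\ge4$. We write $\nabla$ for the spatial gradient, $\|\cdot\|_q$
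for the norm of $L^q(\R^n)$, $M$ for the Hardy--Littlewood maximal operator, and
$P_k$, $P_{\le k}$ for the Littlewood--Paley projections. Let $\avg{g}(x)$ be
the mean of $g$ over the ball of center $x$ and radius $r$. The Riesz potential
of order one is
\[
Ig(x)=\int_0^\infty\avg{g}(x)\,dr=c_n\int\frac{g(y)}{|x-y|^{n-1}}\,dy .
\]
We fix the exponents
\[
p=\frac{2n-1}{n-3},\qquad \gamma=\frac{n-1}2-\frac np,\qquad
\beta=\frac np-\frac12 .
\]
Since $\frac{2(n-1)}{n-3}<p<\frac{2n}{n-3}$, we have $0<\gamma<1$ and $\beta>0$.
Also $\beta+\gamma=\frac n2-1$. The norms of the Besov spaces $\dot B^\kappa$ and
$\dot B^\kappa_\infty$ are the $\ell^2$ and $\ell^\infty$ norms of the sequence
$2^{k\kappa}\|P_kf\|_p$.

The only dispersive input is the non-endpoint Strichartz estimate \cite{GV}
\[
\|P_ke^{\pm it|\nabla|}f\|_{L^2_tL^p_x}\lesssim 2^{k\gamma}\|P_kf\|_2 .
\]
The symmetric matrix $\sigma^j\xi_j$ has eigenvalues $\pm|\xi|$. Splitting into
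its eigenspaces, summing squares in $k$ and using Duhamel's formula, we get the
following.

\begin{theorem}\label{strich}
For functions $W$ on $[\tau,T]\times\R^n$ with values in $\Lambda\otimes\R^N$,
\[
\|W\|_{L^2_t\dot B^{-\gamma}}\lesssim
\|W(\tau)\|_2+\|(\pr_t-\sigma^j\pr_j)W\|_{L^1_tL^2_x}.
\]
\end{theorem}

We also need two standard facts about these spaces.

\begin{lemma}\label{besov}
\leavevmode
\begin{itemize}
\item[(i)] $\|f\|_{2n}^2+\|I(|f|^2)\|_\infty\lesssim\|f\|_{\dot B^\beta}^2$.
\item[(ii)] If $\|g\|_\infty+\|\nabla g\|_n\lesssim1$, then multiplication by $g$
is bounded on $\dot B^{-\gamma}$ and on $\dot H^\theta$, $0\le\theta\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $c_j=2^{j\beta}\|P_jf\|_p$. By Bernstein's inequality
$\|P_jf\|_{2n}\lesssim c_j$, so the Littlewood--Paley inequality bounds
$\|f\|_{2n}$. For $r\approx2^{-k}$, use Bernstein's inequality when $j\le k$ and
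H\"older's when $j>k$:
\[
\avg{|f|^2}^{1/2}\lesssim
2^{k/2}\Big(\sum_{j\le k}2^{(j-k)/2}c_j+\sum_{j>k}2^{(k-j)\beta}c_j\Big).
\]
The bracket is an $\ell^2$ sequence in $k$ by Young's inequality. Now square and
integrate in $r$.

(ii) By the inequalities of H\"older and Sobolev, $g$ is a multiplier of $L^q$
and of $\dot W^{1,q}$ for $1<q<n$. For $q=2$, interpolation gives
$\dot H^\theta$. For $q=p'$, real interpolation \cite[Chapter~6]{BL} gives
$(L^{p'},\dot W^{1,p'})_{\gamma,2}=\dot B^\gamma_{p',2}$, whose dual is
$\dot B^{-\gamma}$.
\end{proof}

Call a wave map on $[0,T]\times\R^n$ \emph{regular} if
$\Phi\in C([0,T];H^\infty)$. By the equation, all time derivatives of $\Phi$ and
$A$ then lie in the same space. Set
\[
\|\Phi\|_X=\|\Phi\|_{L^\infty_t\dot H^{\frac n2-1}}+\|\Phi\|_{L^2_t\dot B^\beta}.
\]

\begin{proposition}[Main Proposition]\label{mainprop}
There are $\delta>0$ and $C_0\ge1$, independent of $T$, such that every regular
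wave map on $[0,T]\times\R^n$ with $\|\Phi\|_X\le\delta$ satisfies
\begin{align}
\|\Phi\|_{L^\infty_t\dot H^{s-1}}&\le C_0\|\Phi(0)\|_{\dot H^{s-1}}
\qquad\text{for }1\le s\le\tfrac n2+3,\label{main1}\\
\|\Phi\|_X&\le C_0\|\Phi(0)\|_{\dot H^{\frac n2-1}}.\label{main2}
\end{align}
\end{proposition}

By Sobolev's inequality and Lemma~\ref{besov}(i), the bootstrap assumption
$\|\Phi\|_X\le\delta$ implies
\begin{equation}\label{boot}
\|\Phi\|_{L^\infty_tL^n_x}+\|\Phi\|_{L^2_tL^{2n}_x}\lesssim\delta,\qquad
\|I(|\Phi|^2)\|_{L^1_tL^\infty_x}\lesssim\delta^2 .
\end{equation}
We use it only in this form. In Sections \ref{sec:red}--\ref{sec:lin} the map
$\phi$ is as in the Main Proposition, $\delta\le1$, and implicit constants depend
only on $n$, $\NN$ and the frame. Section~\ref{sec:red} reduces the proposition
to linear estimates for $\DD$. Section~\ref{sec:gauge} constructs the gauge, and
Section~\ref{sec:lin} proves the linear estimates and the proposition. The Main
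Theorem is deduced in Section~\ref{sec:end}.

\section{Reduction to a linear equation}\label{sec:red}

Let $1\le s\le\frac n2+3$ and write $s=m+\theta$, with $m$ an integer and
$0\le\theta<1$. Let $\Psi$ be the collection of all spatial covariant derivatives
$D_{i_1}\cdots D_{i_{m-1}}\Phi$.

\begin{proposition}\label{reduction}
We have $\Psi=\nabla^{m-1}\Phi+Q$ and $\DD\Psi=G$, where at each time
\begin{align}
\|Q\|_{\dot H^\theta}&\lesssim\|\Phi\|_n\|\Phi\|_{\dot H^{s-1}},\label{Q1}\\
\|Q\|_{\dot H^{\theta+1/2}}&\lesssim\|\Phi\|_{2n}\|\Phi\|_{\dot H^{s-1}}
\qquad\text{if }\theta\le\tfrac12,\label{Q2}\\
\|G\|_{\dot H^\theta}&\lesssim\|\Phi\|_{2n}^2\|\Phi\|_{\dot H^{s-1}}.\label{G}
\end{align}
\end{proposition}

All three bounds follow from one pointwise inequality. It combines the
interpolation inequalities of \cite{Ka,MS} with Hedberg's argument \cite{He}.

\begin{lemma}\label{product}
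Let $m,d\ge1$ and $l\ge d+1$, and suppose that $l+j_1+\dots+j_l=m+d$. Then, for
$f\in H^{m-1}\cap L^n$,
\[
|\nabla^{j_1}f|\cdots|\nabla^{j_l}f|\lesssim
\|f\|_n^{\,l-d-1}\,(Mf)^d\,M(\nabla^{m-1}f)\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Note that $J=\sum j_i\le m-1$. The case $m=1$ is trivial. Let $m\ge2$, normalize
$\|f\|_n=1$ and put $H=M(\nabla^{m-1}f)$. For $j<m-1$ and every integer $k$,
\[
|\nabla^jf|\le|\nabla^jP_{\le k}f|+\sum_{k'>k}|\nabla^jP_{k'}f|
\lesssim 2^{jk}\min(Mf,2^k)+2^{(j-m+1)k}H .
\]
Optimizing in $k$ for each entry of the minimum gives
\[
|\nabla^jf|\lesssim(Mf)^{1-\frac j{m-1}}H^{\frac j{m-1}},\qquad
|\nabla^jf|\lesssim H^{\frac{j+1}m}.
\]
Both bounds also hold for $j=m-1$. Multiplying, we bound the product by a
constant times $(Mf)^{m+d-mb}H^b$, once with $b=\frac J{m-1}\le1$ and once with
$b=\frac{m+d}m>1$. A weighted geometric mean gives this bound with $b=1$.
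\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Consider monomials $g(\phi)\nabla^{j_1}\Phi\cdots\nabla^{j_l}\Phi$ with $g$
admissible. Such a monomial has \emph{degree} $l$ and \emph{weight}
$l+\sum j_i$. Since $\pr_i(g(\phi))=(e_ag)(\phi)\phi^a_i$, the operators $\pr_i$
and $D_i$ raise the weight by one and do not lower the degree. Hence $Q$ is a sum
of monomials of weight $m$ and degree at least $2$. Commuting $\DD$ through the
$D_i$ and using Proposition~\ref{equation}, we see that $G$ is a sum of monomials
of weight $m+1$ and degree at least $3$.

Apply Lemma~\ref{product} to $\nabla Q$ with $d=1$ and to $\nabla G$ with $d=2$.
Since $\|\Phi\|_n\lesssim1$, we obtain
\[
|\nabla Q|\lesssim(M\Phi)H,\qquad|\nabla G|\lesssim(M\Phi)^2H,\qquad
H=M(\nabla^{m-1}\Phi).
\]
For $\frac1q=\frac12-\frac\theta n$, the maximal theorem and Sobolev's inequality
give $\|H\|_q\lesssim\|\Phi\|_{\dot H^{s-1}}$. The three estimates now follow from
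H\"older's inequality, the maximal theorem and the Sobolev inequality
\[
\|f\|_{\dot H^\kappa}\lesssim\|\nabla f\|_\rho,\qquad
\frac1\rho=\frac12+\frac{1-\kappa}n,\quad0\le\kappa\le1 .
\]
Indeed $\frac1\rho=\frac1q+\frac1n$ for $\kappa=\theta$, and
$\frac1\rho=\frac1q+\frac1{2n}$ for $\kappa=\theta+\frac12$. All constants are
uniform in $\theta$.
\end{proof}

\section{Replacing $A$ by a quadratic potential}\label{sec:gauge}

The potential $A$ is linear in $\Phi$, and \eqref{boot} gives no bound for it in
$L^1_tL^\infty_x$. We pass to a gauge in which it is quadratic.

\begin{proposition}\label{gauge}
Let $A_0,\dots,A_n$ be smooth antisymmetric matrix functions on
$[0,T]\times\R^n$ which lie in $L^\infty_tL^2_x$ together with all their
derivatives. There is a smooth orthogonal matrix function $U$, with bounded
derivatives, such that $\tA_\mu=U^{-1}(\pr_\mu U+A_\mu U)$ satisfies
\[
|\tA|\lesssim I\big(|dA|+|A|^2\big)\qquad\text{at every point.}
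\]
\end{proposition}

\begin{proof}
For $r\ge0$, and with $dz$ the uniform probability measure on the unit ball of
$\R^n$, define
\[
a_\mu(r)=\int A_\mu(t,x+rz)\,dz,\qquad b(r)=\int z^jA_j(t,x+rz)\,dz .
\]
By the Cauchy--Schwarz inequality, these functions and their $(t,x)$ derivatives
are $O((1+r)^{-n/2})$, hence integrable in $r$. So we can solve, by iteration
from $r=\infty$,
\[
\pr_rV+bV=0,\qquad V(\infty)=\Id .
\]
The solution is smooth in $(t,x)$, with bounded derivatives that tend to $0$ as
$r\to\infty$. It is orthogonal because $b$ is antisymmetric. We take $U=V(0)$.

The function $\omega_\mu(r)=V^{-1}(\pr_\mu V+a_\mu V)$ equals $\tA_\mu$ at $r=0$
and vanishes at $r=\infty$. Using $\pr_rV=-bV$ and $\pr_r(V^{-1})=V^{-1}b$, we
find
\[
\pr_r\omega_\mu=V^{-1}\big(\pr_ra_\mu-\pr_\mu b+[b,a_\mu]\big)V .
\]
Here
\[
\pr_ra_\mu-\pr_\mu b=\int z^j(\pr_jA_\mu-\pr_\mu A_j)(t,x+rz)\,dz,
\qquad |[b,a_\mu]|\lesssim\avg{|A|}^2\le\avg{|A|^2}.
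\]
Thus $|\pr_r\omega_\mu|\lesssim\avg{|dA|+|A|^2}$, and it remains to integrate in
$r$.
\end{proof}

For our wave map, Proposition~\ref{equation} gives $|\tA|\lesssim I(|\Phi|^2)$.
Moreover $\pr_jU=U\tA_j-A_jU$, and $I$ maps $L^{n/2}$ to $L^n$ by the
Hardy--Littlewood--Sobolev inequality. Hence \eqref{boot} yields
\begin{equation}\label{Ubounds}
\|\tA\|_{L^1_tL^\infty_x}\lesssim1,\qquad\|\nabla U\|_{L^\infty_tL^n_x}\lesssim1 .
\end{equation}

\section{The renormalized linear estimates}\label{sec:lin}

For $\tau\in[0,T]$ and $f\in H^\infty$, let $S_\tau f$ be the solution of
$\DD W=0$ on $[\tau,T]$ with $W(\tau)=f$. It exists and stays in $H^\infty$,
because $\DD$ differs from $\pr_t-\sigma^j\pr_j$ by a matrix which is bounded with
all its derivatives. Time integrals below are over $[\tau,T]$.

\begin{proposition}\label{linear}
If $\delta$ is small enough, then
\begin{align}
\|S_\tau f\|_{L^\infty_t\dot H^\theta}&\lesssim\|f\|_{\dot H^\theta}
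\qquad\text{for }0\le\theta\le1,\label{lin1}\\
\|S_\tau f\|_{L^2_t\dot B^{\theta-\gamma}}&\lesssim\|f\|_{\dot H^\theta}
\qquad\text{for }\theta=0,\tfrac12 .\label{lin2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: no derivative.} We claim that every $W\in C^1([\tau,T];H^\infty)$
satisfies
\begin{equation}\label{L2}
\|W\|_{L^\infty_tL^2_x}+\|W\|_{L^2_t\dot B^{-\gamma}}\lesssim
\|W(\tau)\|_2+\|\DD W\|_{L^1_tL^2_x}.
\end{equation}
The matrices $A_0$ and $\sigma^jA_j$ are antisymmetric, so
$\frac d{dt}\|W\|_2^2=2\int\langle\DD W,W\rangle\,dx$. This bounds the first
term. Next, $\tilde W=U^{-1}W$ solves
\[
(\pr_t-\sigma^j\pr_j)\tilde W=U^{-1}\DD W-(\tA_0-\sigma^j\tA_j)\tilde W .
\]
By \eqref{Ubounds} and the bound just proved, the $L^1_tL^2_x$ norm of the
right-hand side is controlled by the right-hand side of \eqref{L2}.
Theorem~\ref{strich} then bounds $\tilde W$ in $L^2_t\dot B^{-\gamma}$, and
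Lemma~\ref{besov}(ii) bounds $W=U\tilde W$. This is the only use of the gauge.

\emph{Step 2: one derivative.} Let $W=S_\tau f$, and put
\[
Z=L^\infty_tL^2_x\cap L^2_t\dot B^{-\gamma}_\infty,\qquad
K=\|W\|_{L^\infty_tL^{2n/(n-2)}_x}\lesssim\|\nabla W\|_Z<\infty .
\]
By Proposition~\ref{equation}, $|\DD D_iW|\lesssim|\Phi|^2|W|$. So \eqref{L2} and
\eqref{boot} give
\[
\|D_iW\|_Z\lesssim\|\nabla f\|_2+\delta K .
\]
By Bernstein's inequality $L^{2n/(n-1)}\subset\dot B^{-\gamma}_\infty$, and
therefore
\[
\|A_iW\|_Z\lesssim
\big(\|\Phi\|_{L^\infty_tL^n_x}+\|\Phi\|_{L^2_tL^{2n}_x}\big)K\lesssim\delta K .
\]
Since $\pr_iW=D_iW-A_iW$, we conclude for small $\delta$ that
$\|\nabla W\|_Z\lesssim\|\nabla f\|_2$.

\emph{Step 3: interpolation.} Steps 1 and 2 give \eqref{lin1} for $\theta=0,1$,
and hence for all $\theta$ in between. Step 1 gives \eqref{lin2} for $\theta=0$.
Applied to $P_jf$, the two steps give
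\[
\|P_kS_\tau P_jf\|_{L^2_tL^p_x}\lesssim2^{k\gamma}\min(1,2^{j-k})\|P_jf\|_2 .
\]
Thus
\[
2^{k(\frac12-\gamma)}\|P_kS_\tau f\|_{L^2_tL^p_x}\lesssim
\sum_j2^{-|j-k|/2}\,2^{j/2}\|P_jf\|_2 ,
\]
and Young's inequality gives \eqref{lin2} for $\theta=\frac12$.
\end{proof}

\begin{proof}[Proof of the Main Proposition]
In the notation of Proposition~\ref{reduction}, Duhamel's formula reads
\[
\nabla^{m-1}\Phi(t)=S_0\Psi(0)(t)+\int_0^tS_\tau G(\tau)(t)\,d\tau-Q(t).
\]
Let $E_s=\|\Phi\|_{L^\infty_t\dot H^{s-1}}$. By \eqref{Q1}, \eqref{G} and
\eqref{boot},
\[
\|\Psi(0)\|_{\dot H^\theta}+\|G\|_{L^1_t\dot H^\theta}
+\|Q\|_{L^\infty_t\dot H^\theta}\lesssim\|\Phi(0)\|_{\dot H^{s-1}}+\delta E_s .
\]
So \eqref{lin1} gives $E_s\lesssim\|\Phi(0)\|_{\dot H^{s-1}}+\delta E_s$, which
proves \eqref{main1} for small $\delta$.

Now take $s=\frac n2$. Then $\theta\in\{0,\frac12\}$ and
$\beta=m-1+\theta-\gamma$. By Bernstein's inequality
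$\dot H^{\theta+1/2}\subset\dot B^{\theta-\gamma}$, so \eqref{Q2} gives
$\|Q\|_{L^2_t\dot B^{\theta-\gamma}}\lesssim\delta E_{n/2}$. Using \eqref{lin2} in
the same formula, we get
\[
\|\Phi\|_{L^2_t\dot B^\beta}\lesssim\|\Phi(0)\|_{\dot H^{\frac n2-1}}
+\delta E_{n/2}.
\]
Together with \eqref{main1} this proves \eqref{main2}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:end}

Take $\varepsilon=\delta/(4C_0)$. By time reversal it is enough to consider
$t\ge0$.

\subsection*{Regular data}
Suppose that $\Phi(0)\in H^\infty$ and
$\|\Phi(0)\|_{\dot H^{n/2-1}}\le2\varepsilon$. Theorem~\ref{local} gives a
regular solution on $[0,T_*)$. The norm $\|\Phi\|_X$ on $[0,T]$ is continuous in
$T$ and at most $\delta/2$ for $T=0$. By \eqref{main2} it is at most $\delta/2$
whenever it is at most $\delta$. So it never exceeds $\delta/2$. Then
\eqref{main1} shows that $\Phi$ is bounded, and $T_*=\infty$. Thus the solution
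is global and satisfies \eqref{boot}, \eqref{main1} and \eqref{main2}.

What remains is a routine approximation argument.

\subsection*{Differences and uniqueness}
Let $s>\frac n2$, so that $H^{s-1}\subset L^2\cap L^q$ for some $q>n$. For
$y\in\NN$, the function $\operatorname{dist}(\phi,y)$ has space-time gradient
$O(|\Phi|)$. At a fixed time its oscillation is therefore
$\lesssim\|I(|\Phi|)\|_\infty\lesssim\|\Phi\|_{H^{s-1}}$, and its mean over the
unit ball changes at a rate $\lesssim\|\Phi\|_2$. By completeness, data in $H^s$
have relatively compact range. Likewise, a solution in the class \eqref{class}
takes values in a compact set determined by $T$, $\varphi(0)$ and
$\|\Phi\|_{L^\infty_tH^{s-1}}$. From now on constants may depend on this set, on
$s$ and on the norms in \eqref{class}.

By Nash's theorem we regard $\NN$ as a submanifold of a Euclidean space. The
space-time gradient $\pr\phi$ is related to $\Phi$ by $\pr\phi=e(\phi)\Phi$ and
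$\Phi=e(\phi)^t\pr\phi$, where $e$ is the matrix with columns $e_a$. The equation
becomes
\begin{equation}\label{extrinsic}
\pr^\mu\pr_\mu\phi=\II_\phi(\pr^\mu\phi,\pr_\mu\phi).
\end{equation}
Here $\II_y$ is the second fundamental form, extended to all vectors by
projecting them onto $T_y\NN$. The next lemma is the uniqueness argument of
\cite{SS1}.

\begin{lemma}\label{diff}
Let $\phi,\phi'$ be wave maps in the class \eqref{class}, and suppose that
$w=\phi-\phi'$ satisfies $w(0)\in L^2$. Then
\[
\|\pr w\|_{L^\infty_tL^2_x}+\|\Phi-\Phi'\|_{L^\infty_tL^2_x}\lesssim\|\pr w(0)\|_2 .
\]
If the data agree for $|x|\le R$, then $\phi=\phi'$ for $|x|\le R-t$,
$t\le R-1$.
\end{lemma}

\begin{proof}
We have
\[
\pr^\mu\pr_\mu w=(\II_\phi-\II_{\phi'})(\pr^\mu\phi,\pr_\mu\phi)
+\II_{\phi'}(\pr^\mu\phi+\pr^\mu\phi',\pr_\mu w).
\]
The right-hand side lies in $L^\infty_tL^2_x$, because $H^{s-1}\subset L^4$, so
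the energy identity holds. The last term is normal to $\NN$ at $\phi'$. The
normal component of $\pr_tw$ at $\phi'$ equals that of $\pr_t\phi$, which is
$O(|w||\Phi|)$. Hence
\[
\frac d{dt}\|\pr w\|_2^2\lesssim\int(|\Phi|+|\Phi'|)^2|w||\pr w|\,dx
\lesssim\big(\|\Phi\|_{2n}^2+\|\Phi'\|_{2n}^2\big)\|\pr w\|_2^2 ,
\]
and Gronwall's inequality bounds $\pr w$. Also
\[
\|\Phi-\Phi'\|_2\lesssim\|\pr w\|_2+\|w\|_{\frac{2n}{n-2}}\|\Phi'\|_n
\lesssim\|\pr w\|_2 .
\]
For the last assertion, apply the same argument to
$\int_{|x|\le R-t}(|\pr w|^2+|w|^2)\,dx$. The boundary flux has the favorable
sign, and Sobolev's inequality is uniform on balls of radius at least $1$.
\end{proof}

\subsection*{Existence for $\frac n2<s\le\frac n2+2$}
We use the method of Bona and Smith \cite{BS} and the following Moser
inequality. Suppose that $u$ has relatively compact range and $\nabla u=g_1(u)f$,
and that $g_0,g_1$ are smooth matrix functions near the closure of that range.
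Then, for $\kappa\ge0$,
\begin{equation}\label{moser}
\|g_0(u)f\|_{H^\kappa}\lesssim\|f\|_{H^\kappa},
\end{equation}
with a constant that also depends on $\|f\|_n$. To see this, write
$\kappa=m-1+\theta$. Then $\nabla^{m-1}(g_0(u)f)$ is the sum of
$g_0(u)\nabla^{m-1}f$ and monomials in $f$ of weight $m$ and degree at least $2$.
The first term is bounded in $\dot H^\theta$ by Lemma~\ref{besov}(ii), and the
others exactly as in \eqref{Q1}.

By \eqref{moser}, $z=(\psi,\nabla\varphi)$ belongs to $H^{s-1}$. Hence
$P_{\le j}\varphi-\varphi\to0$ in $L^2\cap L^\infty$, and by Plancherel's theorem
the sequence
\[
c_j=2^{j(s-1)}\|z-P_{\le j}z\|_2+2^{-j}\|P_{\le j}z\|_{H^s},\qquad j\ge0,
\]
is in $\ell^2$. Let $\pi$ be the nearest point projection of a tubular
neighborhood onto $\NN$. For large $j$ define the data
\[
\varphi^{(j)}=\pi(P_{\le j}\varphi),\qquad
\psi^{(j)}=d\pi(P_{\le j}\varphi)P_{\le j}\psi .
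\]
Their space-time gradient is $z^{(j)}=d\pi(P_{\le j}\varphi)P_{\le j}z$, while
$z=d\pi(\varphi)z$. By the inequalities of H\"older and Sobolev,
\[
\|z^{(j)}-z\|_2+\|\Phi^{(j)}(0)-\Phi(0)\|_2\lesssim
\|z-P_{\le j}z\|_2+\|\varphi-P_{\le j}\varphi\|_{\frac{2n}{n-2}}\|z\|_n
\lesssim2^{-j(s-1)}c_j .
\]
By \eqref{moser}, $\|\Phi^{(j)}(0)\|_{H^\kappa}\lesssim\|P_{\le j}z\|_{H^\kappa}$
for every $\kappa\ge0$. So $\Phi^{(j)}(0)$ lies in $H^\infty$, is bounded in
$H^{s-1}$, and by interpolation converges to $\Phi(0)$ in $H^{n/2-1}$. For large
$j$ its critical norm is therefore at most $2\varepsilon$, and we obtain global
regular solutions $\phi^{(j)}$. They are uniformly bounded in the class
\eqref{class}.

Fix $T$ and let $F_j=\Phi^{(j+1)}-\Phi^{(j)}$. Lemma~\ref{diff}, and
\eqref{main1} with $s+1$ in place of $s$, give on $[0,T]$
\[
2^{j(s-1)}\|F_j\|_{L^\infty_tL^2_x}+2^{-j}\|F_j\|_{L^\infty_tH^s}
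\lesssim c_j+c_{j+1}.
\]
Since $s\ge2$, it follows that
$\|P_kF_j\|_{L^\infty_tH^{s-1}}\lesssim2^{-|j-k|}(c_j+c_{j+1})$ for $k\ge0$, where
$P_0$ is to be read as $P_{\le0}$. By Young's inequality, $\Phi^{(j)}$ converges
in $C([0,T];H^{s-1})$. The differences $\phi^{(j)}-\phi^{(j')}$ tend to zero in
$C([0,T];L^2)$, together with their gradients, and are uniformly H\"older
continuous in $x$. So $\phi^{(j)}$ converges uniformly. The limit solves
\eqref{extrinsic} with the given data. It lies in the class \eqref{class} by
Fatou's lemma, and it inherits the bound on $\|\Phi(t)\|_{H^{s-1}}$ from
\eqref{main1}. Uniqueness follows from Lemma~\ref{diff}.

\subsection*{Higher regularity}
If $s>\frac n2+2$, the case $s=\frac n2+2$ gives a global solution with bounded
$\Phi$. By uniqueness it agrees with the solution of Theorem~\ref{local}, which
is therefore global.

Finally, suppose that the data are smooth. Given $R$, choose $\chi\in C_c^\infty$
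equal to $1$ for $|x|\le R$. In the definition of $\varphi^{(j)}$ and
$\psi^{(j)}$, replace $P_{\le j}$ by $\chi+(1-\chi)P_{\le j}$. This changes
$(P_{\le j}\varphi,P_{\le j}\psi)$ by a pair of test functions that tends to zero
in $H^s\times H^{s-1}$. So for large $j$ we again obtain regular data with
critical norm at most $2\varepsilon$, and they agree with $(\varphi,\psi)$ for
$|x|\le R$. By Lemma~\ref{diff}, $\phi$ coincides with a regular solution for
$|x|\le R-t$, $t\le R-1$. Since $R$ is arbitrary, $\phi$ is smooth. This
completes the proof of the Main Theorem.\qed

\end{document}
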